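\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ddbar}{i\partial\overline{\partial}}

\begin{document}

\title[Nonexistence of minimal sets]{Nonexistence of minimal sets for transversely homogeneous foliations of codimension $r$ with ample normal determinant in dimension $\geqslant 2r+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S65, 37F75, 32Q15, 53C43}
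\keywords{Holomorphic foliation, minimal set, flat bundle, pluriharmonic metric}

\begin{abstract}
Let $\F$ be a holomorphic foliation of codimension $r$ on a projective manifold of dimension $\geqslant 2r+1$, transversely homogeneous outside its singular set. If $\det N_{\F}$ is ample, every leaf accumulates on the singular set. This proves the generalized Brunella conjecture for these foliations, in every codimension. We also obtain the sharp bound $2r$ for the Iitaka dimension of a flat bundle of rank $r+1$ on a compact K\"{a}hler manifold.
\end{abstract}

\maketitle

\section{Introduction}

If a leaf of a holomorphic foliation $\F$ of a compact complex manifold stays away from the singular set $\Sing\F$, its closure contains a minimal set: a nonempty compact union of leaves, minimal for the inclusion. The question whether this can happen in a projective space goes back to Camacho, Lins Neto and Sad \cite{CLS}. In \cite{LN} Lins Neto proved that it cannot for foliations of codimension one of $\C\PP^{n}$, $n\geqslant 3$.

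In \cite{Brunella} Brunella conjectured that the same is true for every foliation of codimension one with ample normal bundle $N_{\F}$ on a compact manifold of dimension $\geqslant 3$. This was proved by Adachi and Brinkschulte \cite{AB}.

In \cite{CF} Corr\^{e}a and Fern\'{a}ndez-P\'{e}rez formulated the \emph{generalized Brunella conjecture}: if $\F$ has codimension $r$ on a compact connected complex manifold of dimension $n\geqslant 2r+1$ and $\det N_{\F}$ is ample, then every leaf accumulates on $\Sing\F$.

For $r\geqslant 2$ the results known to us require a special manifold or a special minimal set. In \cite{CF} the manifold is homogeneous, $[n/r]\geqslant 2r+3$, and $\Sing\F$ lies in an absolutely $r$-convex domain. In \cite{CFS} the minimal set carries an invariant closed positive current. In \cite{Brinkschulte} the whole bundle $N_{\F}$ is Griffiths positive and the invariant set is a complete intersection of $r$ smooth real hypersurfaces. The difficulty is that the proof for $r=1$ starts from the strong pseudoconvexity of the complement of a minimal set, whereas for $r\geqslant 2$ the positivity of $\det N_{\F}$ gives no control on the individual normal directions.

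In this paper we prove the conjecture, in every codimension and in the conjectured range $n\geqslant 2r+1$, for the foliations which are transversely homogeneous outside $\Sing\F$, for instance transversely affine or projective (Theorem \ref{main}). Nothing is assumed about the regularity of the minimal set or the positivity of $N_{\F}$ itself. We do not settle the conjecture for arbitrary foliations. Moreover, when the transverse structure has poles, we prove only that the minimal sets are contained in the polar set.

The result follows from a stronger statement: along a compact union of leaves, the leafwise curvature of $\det N_{\F}$ cannot have everywhere more than $r$ positive eigenvalues (Theorem \ref{curvature}). To prove it, we embed $\det N_{\F}^{\ast}$ in a flat bundle and use a pluriharmonic metric. The main point is that the Levi form of the logarithm of the norm of a flat section has rank at most the dimension of the projective orbit of this section under the algebraic monodromy group (Proposition \ref{rank}). The same estimate shows that a flat bundle on a compact K\"{a}hler manifold can be big only if its rank exceeds the dimension of the base (Theorem \ref{flat}). Theorems \ref{flat} and \ref{curvature} are sharp for every $r$.

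Harmonic sections were used to study the convexity of flat bundles by Diederich and Ohsawa \cite{DO}, Seo \cite{Seo}, and Adachi, Lee and Seo \cite{ALS}. The last paper contains a curvature computation for sphere bundles which is close to formula (\ref{levi}) below. The commutativity of the Higgs field was used by Carlson and Toledo \cite{CT} to bound the rank of a harmonic map. That rank can be quadratic in $r$, and we need the linear bound of Proposition \ref{rank}. The final comparison of two metrics at a maximum point is in the manner of Siu \cite{Siu}.

\section{Preliminaries}

Let $\F$ be a holomorphic foliation of codimension $r$ on a complex manifold $X$. Its leaves are those of its restriction to $X\setminus\Sing\F$, and a union of leaves is called \emph{saturated}. A \emph{transverse vector field} is a local section of $N_{\F}=T_{X}/T_{\F}$ of the form $\sum a_{j}(t)\,\partial/\partial t_{j}$, with $a_{j}$ holomorphic, in coordinates $(z,t)$ where the leaves are given by $t=\mathrm{const}$. These fields form a sheaf of Lie algebras.

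We say that $\F$ is \emph{transversely homogeneous} on a connected open set $U\subset X\setminus\Sing\F$ if there exists on $U$ a locally constant sheaf $\g$ of finite dimensional complex Lie algebras of transverse vector fields whose values span $N_{\F}$ at every point. This is the case if $\F$ is defined on $U$ by holomorphic submersions to a complex homogeneous space $G/H$, with transition maps in $G$ \cite{Blumenthal}. The model need not be algebraic or compact. Examples are the horizontal foliation of a flat bundle with fiber $G/H$ and its pullbacks by maps transverse to it.

A connected complex manifold will be called \emph{admissible} if it is compact K\"{a}hler or quasi-projective. A connected finite unramified covering of an admissible manifold is admissible.

Hermitian products are linear in the first variable, and $\PP(E)$ is the space of lines in $E$. Let $(V,D)$ be a flat complex vector bundle. A \emph{flat family of dimension $\leqslant d$} in $\PP(V)$ is a collection $Y$ of closed algebraic subsets $Y_{b}\subset\PP(V_{b})$ of dimension $\leqslant d$, invariant by parallel transport.

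A Hermitian metric $h$ on $V$ determines a decomposition
\begin{equation*}
D=\nabla+\theta+\theta^{\ast},
\end{equation*}
where $\nabla$ is a unitary connection, $\theta$ is a $(1,0)$-form with values in $\End V$ and $\theta^{\ast}$ is its adjoint. The metric is \emph{pluriharmonic} if, writing $\theta=\sum\theta_{j}dz_{j}$ in holomorphic coordinates,
\begin{equation}
\nabla_{\partial/\partial\overline{z}_{k}}\theta_{j}=0,\qquad[\theta_{j},\theta_{k}]=0.\label{pluriharmonic}
\end{equation}
On a compact K\"{a}hler manifold we call \emph{canonical} any pluriharmonic metric. On a quasi-projective manifold we reserve this word for those which are tame and pure imaginary in the sense of \cite{Mochizuki07}: the eigenvalues of $\theta$ have at most logarithmic poles along a normal crossing divisor at infinity, with purely imaginary residues. Direct sums, duals and tensor products of canonical metrics are canonical.

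We will use the following theorem. It is due to Corlette \cite{Corlette} and Simpson \cite{Simpson} in the compact case, and to Jost and Zuo \cite{JZ} and Mochizuki \cite[Part 5]{Mochizuki07} in the quasi-projective case (see also \cite[\S 11.3]{Mochizuki06}).

\begin{theorem}
\label{harmonic}A flat bundle on an admissible manifold has a canonical metric if and only if it is semisimple. Two canonical metrics $h,h^{\prime}$ on the same flat bundle satisfy $h=h^{\prime}(s\,\cdot,\cdot)$ for a flat automorphism $s$.
\end{theorem}

\section{The Levi form of the norm of a flat section}

In this section $V$ is a semisimple flat bundle on an admissible manifold $U$, endowed with a canonical metric $h$, and $Y$ is a flat family of dimension $\leqslant d$ in $\PP(V)$.

\begin{lemma}
\label{tangent}Let $b\in U$, $v\in T_{b}^{1,0}U$ and $A=\theta(v)$. Then $\exp(tA)$ and $\exp(tA^{\ast})$ preserve $Y_{b}$ for every $t\in\C$.
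\end{lemma}

\begin{proof}
Let $T=(V^{\ast})^{\otimes k}$, with the induced metric $h_{T}$, and let $W\subset T$ be a flat subbundle. By Theorem \ref{harmonic}, $T$ is semisimple, so $T=W\oplus W^{\prime}$ with $W^{\prime}$ flat. Let $h^{\prime}$ be the direct sum of canonical metrics on $W$ and $W^{\prime}$. Then $h_{T}=h^{\prime}(s\,\cdot,\cdot)$ with $s$ flat. The orthogonal of $W$ for $h_{T}$ is therefore the flat subbundle $s^{-1}W^{\prime}$, and the orthogonal projection $P$ on $W$ is flat:
\begin{equation*}
\nabla P+[\theta_{T}+\theta_{T}^{\ast},P]=0.
\end{equation*}
Here $\theta_{T}$ and $\theta_{T}^{\ast}$ are the actions of $\theta$ and $\theta^{\ast}$ on tensors as derivations. On a real tangent vector the first term is Hermitian and the second is skew-Hermitian, so both vanish. Separating the types, we see that $\theta_{T}$ and $\theta_{T}^{\ast}$ commute with $P$. Hence $\exp(tA)$ and $\exp(tA^{\ast})$ preserve $W_{b}$.

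We apply this to the flat subbundle of the $k$-linear forms $f$ such that $f(x,\dots,x)=0$ for every $[x]\in Y$. As $k$ varies, these equations define $Y_{b}$.
\end{proof}

The next lemma is a form of the classical fact that the orbits of an abelian subgroup in a coadjoint orbit are isotropic.

\begin{lemma}
\label{isotropic}Let $E$ be a finite dimensional Hermitian space, $Z\subset\PP(E)$ a closed algebraic subset of dimension $\leqslant d$, and $x$ a unit vector with $[x]\in Z$. Let $\mathfrak{a}\subset\End E$ be a complex vector space of commuting endomorphisms such that $\exp(A)$ and $\exp(A^{\ast})$ preserve $Z$ for every $A\in\mathfrak{a}$. Then
\begin{equation*}
\mathfrak{a}_{0}=\{A\in\mathfrak{a}:\ Ax\in\C x,\ A^{\ast}x\in\C x\}
\end{equation*}
has codimension $\leqslant d$ in $\mathfrak{a}$.
\end{lemma}

\begin{proof}
Denote by $y^{\perp}$ the component of $y\in E$ orthogonal to $x$, and by $\mathfrak{l}$ the Lie algebra of the algebraic subgroup of $GL(E)$ which preserves $Z$. The space $S=\{(Bx)^{\perp}:B\in\mathfrak{l}\}$ is the tangent space to the orbit of $[x]$. This orbit lies in $Z$, so $\dim S\leqslant d$.

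Let $\overline{S}$ be the conjugate vector space. Since $A,A^{\ast}\in\mathfrak{l}$ for $A\in\mathfrak{a}$, we have a complex linear map
\begin{equation*}
\iota:\mathfrak{a}\rightarrow S\oplus\overline{S},\qquad\iota(A)=\left((Ax)^{\perp},(A^{\ast}x)^{\perp}\right),
\end{equation*}
with kernel $\mathfrak{a}_{0}$. The form
\begin{equation*}
\sigma\left((\xi,\eta),(\xi^{\prime},\eta^{\prime})\right)=\langle\xi^{\prime},\eta\rangle-\langle\xi,\eta^{\prime}\rangle
\end{equation*}
is complex bilinear, alternating and nondegenerate on $S\oplus\overline{S}$. For $A,B\in\mathfrak{a}$ we have
\begin{equation*}
\left\langle(Bx)^{\perp},(A^{\ast}x)^{\perp}\right\rangle=\langle ABx,x\rangle-\langle Ax,x\rangle\langle Bx,x\rangle,
\end{equation*}
so $\sigma(\iota(A),\iota(B))=\langle[A,B]x,x\rangle=0$. Thus $\iota(\mathfrak{a})$ is isotropic and its dimension is at most $\dim S$.
\end{proof}

\begin{proposition}
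\label{rank}Let $x$ be a nonzero local flat section of $V$ such that $[x]\in Y$. Then $\ddbar\log|x|_{h}^{2}$ is semipositive, of rank $\leqslant d$ at every point.
\end{proposition}

\begin{proof}
Let $v$ be a $(1,0)$-vector field with constant coefficients in a holomorphic chart, and $A=\theta(v)$. The equation $Dx=0$ gives $\nabla_{v}x=-Ax$ and $\nabla_{\overline{v}}x=-A^{\ast}x$. Hence
\begin{equation*}
v|x|^{2}=\langle\nabla_{v}x,x\rangle+\langle x,\nabla_{\overline{v}}x\rangle=-2\langle Ax,x\rangle.
\end{equation*}
By (\ref{pluriharmonic}) we have $\nabla_{\overline{v}}A=0$, so
\begin{equation*}
\overline{v}v|x|^{2}=-2\langle A\nabla_{\overline{v}}x,x\rangle-2\langle Ax,\nabla_{v}x\rangle=2|A^{\ast}x|^{2}+2|Ax|^{2}.
\end{equation*}
Fix a point $b$ and multiply $x$ by a constant so that $|x(b)|=1$. At $b$ we obtain
\begin{align}
\overline{v}v\log|x|^{2} & =2|Ax|^{2}+2|A^{\ast}x|^{2}-4|\langle Ax,x\rangle|^{2}\notag\\
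& =2|(Ax)^{\perp}|^{2}+2|(A^{\ast}x)^{\perp}|^{2}.\label{levi}
\end{align}
By (\ref{pluriharmonic}) and Lemma \ref{tangent}, the space $\mathfrak{a}=\theta(T_{b}^{1,0}U)$ satisfies the hypotheses of Lemma \ref{isotropic} with $Z=Y_{b}$. The kernel of the form (\ref{levi}) is $\theta^{-1}(\mathfrak{a}_{0})$, which has codimension $\leqslant d$.
\end{proof}

\section{Positivity in flat bundles}

From now on the flat bundles are not supposed to be semisimple.

\begin{proposition}
\label{subbundle}Let $\F$ be a nonsingular holomorphic foliation of an admissible manifold $U$ and $K\subset U$ a nonempty compact saturated set. Let $V$ be a flat bundle on $U$ and $Y$ a flat family of dimension $\leqslant d$ in $\PP(V)$. Let $\Lambda\subset V$ be a holomorphic line subbundle, invariant by parallel transport along the leaves, such that $\Lambda_{b}\in Y_{b}$ for every $b$. Then for every $C^{2}$ Hermitian metric on $\Lambda^{\ast}$ near $K$, there exists a point of $K$ where the curvature along the leaf has at most $d$ positive eigenvalues.
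\end{proposition}

\begin{proof}
Let $0=V_{0}\subset V_{1}\subset\dots\subset V_{m}=V$ be flat subbundles with simple successive quotients. The sets
\begin{equation*}
K_{j}=\{b\in K:\ \Lambda_{b}\subset(V_{j})_{b}\}
\end{equation*}
are compact and saturated, with $K_{0}=\emptyset$ and $K_{m}=K$. Let $j$ be the smallest index such that $K_{j}\neq\emptyset$. Over $K_{j}$, the line bundle $\Lambda$ injects in $V^{\prime}=V_{j}/V_{j-1}$. Its image belongs to the flat family $Y^{\prime}$ obtained by projecting $(Y\cap\PP(V_{j}))\setminus\PP(V_{j-1})$ in $\PP(V^{\prime})$ and taking the closure in each fiber. This family has dimension $\leqslant d$.

Let $h$ be a canonical metric on $V^{\prime}$, and let $g$ be the metric on $\Lambda$ dual to the given one. The function $\psi=\log(|\cdot|_{g}^{2}/|\cdot|_{h}^{2})$ is continuous on $K_{j}$, so it has a maximum at a point $b$. The plaque $\Pi$ through $b$ is contained in $K_{j}$. On $\Pi$, the bundle $\Lambda$ is generated by the restriction of a flat section $x$ of $V_{j}$ defined near $b$. Let $x^{\prime}$ be the image of $x$ in $V^{\prime}$. Along $\Pi$ the curvature of $\Lambda^{\ast}$ is $\ddbar\log|x|_{g}^{2}$, and the maximum of $\psi$ gives
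\begin{equation*}
\ddbar\log|x|_{g}^{2}\leqslant\ddbar\log|x^{\prime}|_{h}^{2}\qquad\text{on }T_{b}^{1,0}\Pi.
\end{equation*}
By Proposition \ref{rank}, the right hand side vanishes on a subspace of codimension $\leqslant d$.
\end{proof}

Before returning to foliations, we apply Proposition \ref{rank} to holomorphic sections. We denote by $\kappa$ the Iitaka dimension of a line bundle. Recall that it is both the maximal dimension of the images of the meromorphic maps defined by its powers and the order of growth of their spaces of sections \cite{Ueno}. We set $\omega_{FS}=\ddbar\log\sum|w_{j}|^{2}$.

\begin{lemma}
\label{system}Let $\mathcal{L}$ be a Hermitian line bundle with curvature $\Theta$ on a compact connected complex manifold $Z$. Let $t_{0},\dots,t_{N}$ be sections of $\mathcal{L}^{m}$, $m\geqslant 1$, defining a meromorphic map $f:Z\dashrightarrow\C\PP^{N}$ whose image has dimension $q\geqslant 1$. Then there exists a point, outside the common zeros of the $t_{j}$, where $df$ has rank $q$ and $\Theta\geqslant cf^{\ast}\omega_{FS}$ for some $c>0$.
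\end{lemma}

\begin{proof}
Resolve the indeterminacies of $f$. The image of the set where the differential has rank $<q$ is an algebraic set of dimension $<q$. Choose a homogeneous polynomial $P$ of degree $e\geqslant 1$ which vanishes on it, but not on the whole image of $f$. The function
\begin{equation*}
u=|P(t_{0},\dots,t_{N})|^{2}\sum|t_{j}|^{2}
\end{equation*}
has a positive maximum on $Z$. At a maximum point $P(t_{0},\dots,t_{N})\neq0$, so the $t_{j}$ do not all vanish and $df$ has rank $q$. Moreover, at this point
\begin{equation*}
0\geqslant\ddbar\log u=f^{\ast}\omega_{FS}-m(e+1)\Theta.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}
\label{flat}Let $V$ be a flat bundle of rank $r+1$ on a compact connected K\"{a}hler manifold $M$. Then:

\begin{enumerate}
\item $\dim H^{0}(M,\Sym^{k}V)=O(k^{2r})$. In particular, if $V$ is big, that is, if $\mathcal{O}(1)$ is big on $\PP(V^{\ast})$, then $\dim M\leqslant r$.

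\item If a line bundle $L$ has a nonzero morphism to $\Sym^{k}V$ for some $k\geqslant 1$, then $\kappa(L)\leqslant r$.

\item At every point of the total space of $V$, the differentials of the global holomorphic functions span a space of dimension $\leqslant 2r+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gr V$ be the semisimplification of $V$. The bundle $\Sym^{k}V$ has a filtration whose graded bundle is $\Sym^{k}\gr V$. So for (1) and (2) we may suppose that $V$ is semisimple.

Let $\pi:\PP(V^{\ast})\rightarrow M$ be the projection, so that $\pi_{\ast}\mathcal{O}(k)=\Sym^{k}V$. A canonical metric $h$ on $V^{\ast}$ induces a metric on $\mathcal{O}(1)$, with curvature $\Theta$. Along the horizontal leaf defined by a flat section $x$ of $V^{\ast}$ we have $\Theta=\ddbar\log|x|_{h}^{2}$. Apply Proposition \ref{rank} with $Y=\PP(V^{\ast})$ and $d=r$. At every point, the Hermitian form $\Theta$ vanishes identically on a subspace $H_{0}$ of codimension $\leqslant r$ in the horizontal space, hence of codimension $\leqslant 2r$ in the tangent space.

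Let $f$ be defined by sections of a positive power of $\mathcal{O}(1)$, with image of dimension $q\geqslant 1$. At the point given by Lemma \ref{system}, the differential $df$ has rank $q$ and vanishes on $H_{0}$. Thus $q\leqslant 2r$, which proves $\kappa(\mathcal{O}(1))\leqslant 2r$. Since $\dim\PP(V^{\ast})=\dim M+r$, we obtain (1).

For (2), suppose $\kappa(L)\geqslant 1$. The morphism is a nonzero section $\tau$ of $\mathcal{O}(k)\otimes\pi^{\ast}L^{-1}$. Choose sections $s_{j}$ of a power $L^{m}$ which define a map with image of dimension $\kappa(L)$, and take $t_{j}=\tau^{m}\pi^{\ast}s_{j}$. Then $f$ factors through $\pi$. At the point given by Lemma \ref{system}, $df$ has therefore rank $\kappa(L)$ on the horizontal space. It vanishes on $H_{0}$, so $\kappa(L)\leqslant r$.

For (3), expand the holomorphic functions in Taylor series along the fibers. The homogeneous terms are sections of the bundles $\Sym^{k}V^{\ast}$. If the differentials at a point span a space of dimension $q$, there exist $q$ homogeneous functions, of positive degrees, with independent differentials. They are algebraically independent, so their monomials give
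\begin{equation*}
\sum_{k\leqslant\ell}\dim H^{0}(M,\Sym^{k}V^{\ast})\geqslant c\,\ell^{q}
\end{equation*}
for some $c>0$ and all large $\ell$. By (1) applied to $V^{\ast}$, we get $q\leqslant 2r+1$.
\end{proof}

\section{Nonexistence of minimal sets}

\begin{proposition}
\label{linearization}Let $\F$ be a transversely homogeneous foliation of codimension $r$ on a connected complex manifold $U$. After replacing $U$ by a connected finite unramified covering, there exist a flat bundle $V$, a flat family $Y$ of dimension $\leqslant r$ in $\PP(V)$, and a holomorphic line subbundle $\Lambda\subset V$ isomorphic to $\det N_{\F}^{\ast}$, such that $\Lambda$ is invariant by parallel transport along the leaves and $\Lambda_{b}\in Y_{b}$ for every $b$.
\end{proposition}

\begin{proof}
Step 1. Construction of a homogeneous family of lines.

On the universal covering $\widetilde{U}$, the sheaf $\g$ is constant. We denote by $\g_{0}$ its space of sections, on which $\Gamma=\pi_{1}(U)$ acts by Lie algebra automorphisms. For $b\in\widetilde{U}$, the kernel $\h_{b}$ of the evaluation $\g_{0}\rightarrow N_{\F,b}$ is a subalgebra of codimension $r$, and it is constant along the leaves. The transpose of the evaluation identifies $\det N_{\F,b}^{\ast}$ with a line $\delta(b)\subset\bigwedge^{r}\g_{0}^{\ast}$. The map $\delta$ is holomorphic, $\Gamma$-equivariant and constant along the leaves.

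Let $G$ be the connected Lie group of automorphisms of $\g_{0}$ generated by the $\exp(\ad\xi)$, $\xi\in\g_{0}$. Regard $\g_{0}$ as an algebra of vector fields on a small transversal through $b$. If $\Phi_{s}$ is the local flow of $\xi\in\g_{0}$, then $(\Phi_{s})_{\ast}=\exp(-s\ad\xi)$ on $\g_{0}$, so
\begin{equation*}
\h_{\Phi_{s}(b)}=\exp(-s\ad\xi)\,\h_{b}.
\end{equation*}
By composing such flows we reach a neighborhood of $b$ in the transversal. As $\widetilde{U}$ is connected, $\delta(\widetilde{U})$ lies in a single $G$-orbit $O$. We have $\dim O\leqslant r$, because $\exp(\ad\h_{b})$ fixes $\delta(b)$. The group $\Gamma$ normalizes $G$ and preserves $\delta(\widetilde{U})$, so it preserves $O$.

Step 2. Reduction to an algebraic orbit.

The Zariski closure of $O$ may have a larger dimension, so we pass to a quotient. Let $E$ be the linear span of the lines of $O$, and $R$ the intersection of the maximal proper $G$-submodules of $E$. Both are invariant by $G$ and $\Gamma$. The $G$-module $E/R$ is nonzero and semisimple, and $\Gamma$ permutes its isotypic components. Let $\Gamma_{1}$ be the subgroup of finite index which preserves each of them. Choose one component $E^{\prime}$ and let $\rho:E\rightarrow E^{\prime}$ be the projection. It is surjective and equivariant for $G$ and $\Gamma_{1}$.

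If $\rho$ vanished on one line of $O$, it would vanish on all of them, hence on $E$. Therefore $O^{\prime}=\rho(O)$ is a well defined $G$-orbit in $\PP(E^{\prime})$, of dimension $\leqslant r$ and invariant by $\Gamma_{1}$.

A complex Lie algebra of endomorphisms which acts irreducibly is semisimple, or is the sum of a semisimple algebra and the scalars \cite[\S 19.1]{Humphreys}. Since $E^{\prime}$ is a direct sum of copies of one irreducible module, the same holds for the image of the Lie algebra of $G$ in $\End E^{\prime}$. So $O^{\prime}$ is an orbit of a connected semisimple subgroup of $GL(E^{\prime})$, and such a subgroup is algebraic. The Zariski closure of $O^{\prime}$ has then dimension $\leqslant r$, and it is invariant by $\Gamma_{1}$.

On $\widetilde{U}/\Gamma_{1}$ we take for $V$ the flat bundle with fiber $E^{\prime}$, for $Y$ the family defined by this closure, and $\Lambda_{b}=\rho(\delta(b))$.
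\end{proof}

\begin{theorem}
\label{curvature}Let $U$ be a connected compact K\"{a}hler or quasi-projective manifold, $\F$ a nonsingular transversely homogeneous foliation of codimension $r$ on $U$, and $K\subset U$ a nonempty compact saturated set. Then for every $C^{2}$ Hermitian metric on $\det N_{\F}$ near $K$, there exists a point of $K$ where the curvature along the leaf has at most $r$ positive eigenvalues. In particular, if $\dim U\geqslant 2r+1$, no metric on $\det N_{\F}$ has positive curvature along the leaves of $K$.
\end{theorem}

\begin{proof}
The covering of Proposition \ref{linearization} is admissible, and the inverse image of $K$ is compact and saturated. We apply Proposition \ref{subbundle} to the pullback of the metric, with $d=r$. If $\dim U\geqslant 2r+1$, the leaves have dimension $\geqslant r+1$, which gives the last assertion.
\end{proof}

\begin{lemma}
\label{saturation}Let $\F$ be a holomorphic foliation of a connected projective manifold $X$, transversely homogeneous on a nonempty Zariski open set $U\subset X\setminus\Sing\F$. Then the union $U^{\prime}$ of the leaves which meet $U$ is Zariski open, and $\F$ is transversely homogeneous on $U^{\prime}$.
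\end{lemma}

\begin{proof}
Cover $X\setminus\Sing\F$ by affine open sets on which $T_{\F}$ is generated by regular vector fields. A leaf lies in $X\setminus U$ if and only if the equations of $X\setminus U$ and all their iterated derivatives along these fields vanish at one of its points. So $U^{\prime}$ is Zariski open.

Let $b\in U^{\prime}$ and let $\Pi\times T$ be a foliated chart around $b$, where $\Pi$ and $T$ are polydiscs. The plaque through $b$ meets $U$, since $X\setminus U$ cuts a proper analytic subset on the leaf. After shrinking $T$, there is a polydisc $\Pi_{0}\subset\Pi$ such that $\Pi_{0}\times T\subset U$. The sections of $\g$ on $\Pi_{0}\times T$ are vector fields on $T$, so they extend to $\Pi\times T$, where they still span $N_{\F}$. By unique continuation, the constant sheaf which they generate coincides with $\g$ on the connected set $(\Pi\times T)\cap U$. Since $U$ is dense, these local extensions agree on the overlaps.
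\end{proof}

\begin{theorem}
\label{main}Let $\F$ be a holomorphic foliation of codimension $r$ on a connected projective manifold $X$ of dimension $n\geqslant 2r+1$, such that $\det N_{\F}$ is ample. Suppose that $\F$ is transversely homogeneous on a nonempty Zariski open set $U\subset X\setminus\Sing\F$. Then every minimal set of $\F$ is contained in $X\setminus U$. If $X\setminus U$ contains no leaf, in particular if $U=X\setminus\Sing\F$, then every leaf of $\F$ accumulates on $\Sing\F$.
\end{theorem}

\begin{proof}
Let $K\subset X\setminus\Sing\F$ be a minimal set which meets $U$, and let $U^{\prime}$ be as in Lemma \ref{saturation}. The set $K\setminus U^{\prime}$ is compact, saturated and different from $K$, so it is empty. Thus $K$ is a compact saturated subset of the quasi-projective manifold $U^{\prime}$, on which $\F$ is nonsingular and transversely homogeneous. Since $\det N_{\F}$ is ample, it has a metric with positive curvature on $X$. This contradicts Theorem \ref{curvature}.

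If a leaf does not accumulate on $\Sing\F$, its closure is compact and saturated, so it contains a minimal set by Zorn's lemma. The leaves of this minimal set lie in $X\setminus U$. This proves the second assertion.
\end{proof}

\begin{remark}
The bounds of Theorems \ref{flat} and \ref{curvature} are attained for every $r\geqslant 1$ by the standard flat bundles over ball quotients (compare \cite{Seo}, \cite{ALS}). Let $\langle\cdot,\cdot\rangle$ be the Hermitian form of signature $(r,1)$ on $\C^{r+1}$ and $\Gamma\subset SU(r,1)$ a torsion free cocompact lattice. Let $M=\mathbb{B}^{r}/\Gamma$, and let $V$ be the flat bundle on $M$ with fiber $\C^{r+1}$.

The vector $s(z)=(z,1)$ spans a line subbundle $L\subset V$, with the metric $-\langle s,s\rangle=1-|z|^{2}$. Its curvature is positive, so $\kappa(L)=r$. On $\PP(V^{\ast})$, the bundle $\mathcal{O}(1)\otimes\pi^{\ast}L^{-1}$ is effective and $\mathcal{O}(1)\otimes\pi^{\ast}L^{m}$ is ample for large $m$. Hence $\mathcal{O}(1)$ is big and its Iitaka dimension is $2r$. Consequently the total space of $V^{\ast}$ has $2r+1$ holomorphic functions with generically independent differentials.

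The horizontal foliation $\F$ of the projective manifold $\PP(V)$, of dimension $2r$, is transversely projective. We have $\det N_{\F}=\Lambda^{-(r+1)}$, where $\Lambda$ is the tautological line bundle. The isotropic lines form a compact saturated set $K$. Near $K$, the formula
\begin{equation*}
|x|^{2}=\frac{|\langle s(z),x\rangle|^{2}}{1-|z|^{2}}
\end{equation*}
defines a metric on $\Lambda$. Along the leaves of $K$ the curvature of $\Lambda^{\ast}$ is $-\ddbar\log(1-|z|^{2})$, which has $r$ positive eigenvalues everywhere. In this example $\det N_{\F}$ is not ample, so it does not decide whether Theorem \ref{main} holds for $n=2r$.
\end{remark}

\begin{remark}
The transverse structure is used only to embed $\det N_{\F}^{\ast}$ in a flat bundle defined on a Zariski open set containing the minimal set. We have no substitute for this bundle when the foliation has no such structure, or when the minimal set lies in its polar set. These two cases of the generalized Brunella conjecture are left open here.
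\end{remark}

\end{document}
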